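\documentclass[final,1p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newdefinition{rmk}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Spc}{\operatorname{Spc}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\I}{\mathcal{I}}

\begin{document}

\begin{frontmatter}
\title{Sharp conditions for injectivity and stability at infinity\\ of planar Hurwitz vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $X$ be a differentiable vector field defined outside a disc of the plane, and call it Hurwitz if all the eigenvalues of $DX$ have negative real part. According to a theorem of Rabanal, such a field is injective near infinity, and infinity is an attractor or a repellor for some translate $X+v$. We show that both assertions can fail, even for a real analytic field, and we determine when they hold. If the real eigenvalues of $DX(z)$ are required to be at most $-\phi(|z|)$, with $\phi$ positive and nonincreasing, then the assertions are always true precisely when $\int^\infty\phi=\infty$. With no condition on the decay, the Poincar\'e index $\nu(v)$ of $X+v$ along large circles is at most one; $X$ is injective near infinity if and only if $\nu\ge0$; and infinity is an attractor or a repellor for $X+v$ if and only if $\nu(v)=1$. Such a $v$ exists whenever $X$ is unbounded near infinity.
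\end{abstract}
\end{frontmatter}

\section{Introduction}

The phase portrait of a linear vector field can be read from its eigenvalues. In the plane this partly survives for nonlinear fields, by the solution of the Markus--Yamabe problem \cite{Fe,Gl,Gu}. If all the eigenvalues of all the Jacobian matrices have negative real part, then the field is an injective map, and a rest point attracts every trajectory. The link between these two conclusions is due to Olech \cite{Ol}, and the derivative need not be continuous \cite{FGR}.

When the eigenvalues are known only outside a disc, one asks for the corresponding properties near infinity. Gutierrez and Teixeira \cite{GT} related the behavior at infinity to the sign of the integral of the divergence (see also \cite{AGG}). The following result was proved for $C^1$ fields by Gutierrez and Sarmiento \cite{GS}, and for differentiable ones in \cite{GR,GPR}. Here $U=\{z\in\R^2:|z|>\sigma\}$ with $\sigma>0$, the set $\Spc(X)$ consists of the eigenvalues of $DX(z)$ for $z\in U$, and $X$ is \emph{Hurwitz} if $\Spc(X)\subset\{\Re\lambda<0\}$.

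\begin{thm}[Gutierrez--Rabanal, Gutierrez--Pires--Rabanal]\label{thm:old}
Let $X:U\to\R^2$ be differentiable, with $\Spc(X)\cap(-\varepsilon,+\infty)=\emptyset$ for some $\varepsilon>0$.
\begin{enumerate}
\item[(i)] Near infinity, $X$ coincides with a topological embedding $\R^2\to\R^2$.
\item[(ii)] If $X$ is Hurwitz, then infinity is an attractor or a repellor for $X+v$, for some $v\in\R^2$.
\end{enumerate}
\end{thm}

Later work allowed the real eigenvalues to approach zero. Rabanal's $B$-condition \cite{R05} admits a decay like $1/x$ in each linear coordinate $x$. Liu \cite[Theorem 1.9]{Liu} states (i) under his $W$-condition, which admits a decay like $1/P(x)$ with $P$ nondecreasing and $\int^\infty dx/P=\infty$. The main theorem of Rabanal \cite[Theorem 2]{R13} asserts that (i) and (ii) hold for \emph{every} Hurwitz field, whatever the decay.

We show that this last statement is false, in both parts, and we replace it by sharp ones. We find the exact rate of decay up to which (i) and (ii) remain true. Beyond that rate, we give a necessary and sufficient condition for each of them, under hypotheses weaker than the Hurwitz condition. The proofs do not use Theorem~\ref{thm:old} or the results of \cite{R05,R13,Liu}.

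We write $D_r=\{|z|<r\}$ and $C_r=\partial D_r$. A \emph{closed curve} is a positively oriented Jordan curve in $U$ that surrounds $\overline D_\sigma$. If a continuous field $Y$ has no zero on a closed curve $C$, then $\ind(Y,C)$ is the winding number of $Y|_C$ about the origin.

\section{Statements of the results}

Throughout, $X:U\to\R^2$ is differentiable, but not necessarily $C^1$. Following \cite{GPR}, infinity is an \textbf{attractor} (resp.\ a \textbf{repellor}) for $X$ if:
\begin{itemize}
\item outside every disc there is a $C^1$ closed curve transversal to $X$;
\item for one of these curves, all the trajectories that start outside it tend to infinity in positive (resp.\ negative) time.
\end{itemize}
We use two conditions, both satisfied by Hurwitz fields:
\begin{enumerate}
\item[(N)] $\Spc(X)\cap[0,+\infty)=\emptyset$;
\item[(T)] $\dv X$ is locally bounded above, and its positive part is integrable near infinity.
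\end{enumerate}
Two indices are attached to $X$, namely
\[
\I(X)=\lim_{r\to\infty}\int_{C_r}\langle X,n\rangle\,ds,
\qquad
\nu(v)=\lim_{r\to\infty}\ind(X+v,C_r)\quad(v\in\R^2),
\]
where $n$ is the outer unit normal. We shall see that the first limit exists under (T) and the second under (N). By Green's formula, $\I(X)$ is the index at infinity of \cite{GPR,R13}, that is, the integral of the divergence of a global extension of $X$. Note that $\I(X+v)=\I(X)$.

Our first result locates the threshold.

\begin{thm}\label{thm:main}
Let $\phi:[0,\infty)\to(0,\infty)$ be nonincreasing, and consider the condition
\begin{equation}\label{eq:decay}
\lambda\le-\phi(|z|)\quad\text{for every $z\in U$ and every real eigenvalue $\lambda$ of $DX(z)$.}
\end{equation}
\begin{enumerate}
\item[(i)] Suppose that $\int_0^\infty\phi=\infty$ and that $X$ satisfies \eqref{eq:decay}. Then $X$ coincides near infinity with a topological embedding $\widetilde X:\R^2\to\R^2$ whose image is convex. If $X$ is also Hurwitz, then infinity is an attractor or a repellor for $X+v$ exactly when $-v\in\widetilde X(\R^2)$. It is then an attractor if $\I(X)\ge0$ and a repellor if $\I(X)<0$.
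\item[(ii)] Suppose that $\int_0^\infty\phi<\infty$. Then, for some $\sigma$, there is a $C^\infty$ Hurwitz field $X$ satisfying \eqref{eq:decay} such that $X$ is injective on no circle $C_r$, $r>\sigma$, and for no $v\in\R^2$ is infinity an attractor or a repellor for $X+v$. For $\phi(r)=(1+r)^{-2}$ the field can be taken real analytic.
\end{enumerate}
\end{thm}

The next two theorems assume nothing about the decay.

\begin{thm}\label{thm:inj}
Suppose that $X$ satisfies {\rm(N)}.
\begin{enumerate}
\item[(i)] For every $v$, the field $X+v$ has no zeros near infinity, and $\nu(v)$ is an integer not greater than $1$.
\item[(ii)] There are a closed curve $C$ and numbers $N,M$ such that, outside $C$, the map $X$ takes each value at most $N$ times, and each value of norm greater than $M$ at most once.
\item[(iii)] The following are equivalent: $X$ is injective near infinity; $X$ coincides near infinity with a topological embedding $\widetilde X:\R^2\to\R^2$; $\nu(v)\ge0$ for all $v$. In this case $\{\nu=1\}=-\widetilde X(\R^2)$.
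\item[(iv)] The set $\{\nu=1\}$ is open. It contains $-X(z)$ whenever $z$ is outside $C$ and $|X(z)|>M$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:dyn}
Suppose that $X$ satisfies {\rm(N)} and {\rm(T)}, and let $v\in\R^2$. Then $\I(X)\in[-\infty,+\infty)$, and $X+v$ has a unique positive semi-trajectory from each point.
\begin{enumerate}
\item[(i)] If $\nu(v)\le0$, then no $C^1$ closed curve is transversal to $X+v$. So infinity is neither an attractor nor a repellor for $X+v$.
\item[(ii)] If $\nu(v)=1$, then infinity is an attractor for $X+v$, or a repellor, or else each neighborhood of infinity contains a periodic trajectory of $X+v$. It is an attractor if $\I(X)>0$ and a repellor if $\I(X)<0$. If $X$ is Hurwitz, it is an attractor also when $\I(X)=0$.
\end{enumerate}
\end{thm}

Combining them, we obtain the corrected form of \cite[Theorem 2(ii)]{R13}.

\begin{cor}\label{cor:H}
Let $X$ be Hurwitz. Infinity is an attractor or a repellor for $X+v$ if and only if $\nu(v)=1$; it is then an attractor if $\I(X)\ge0$ and a repellor if $\I(X)<0$. Such a $v$ exists if $X$ is unbounded near infinity, and also if $X$ is injective near infinity.
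\end{cor}

We prove Theorem~\ref{thm:main}(i) with \eqref{eq:decay} replaced by (N) and the following weaker condition.
\begin{enumerate}
\item[(L)] For each $M>0$ there are $r_0$ and a positive nonincreasing $\phi$ with $\int^\infty\phi=\infty$ such that the real eigenvalues of $DX(z)$ are at most $-\phi(|z|)$ whenever $|z|\ge r_0$ and $|X(z)|\le M$.
\end{enumerate}
Under (N), the $B$-condition and the $W$-condition each imply (L), and Theorem~\ref{thm:main}(ii) shows that the divergence of the integral in the latter is necessary. For maps of the whole plane, the convexity of the image under conditions of this kind appears in \cite{GN,Liu}.

\subsection{Outline of the proofs}

In Section~\ref{sec:3} we lift segments and triangles through the map $-X$. Condition (L) prevents the lift of a triangle from escaping to infinity. As in the half-Reeb component method of \cite{Gu,FGR}, real eigenvalues are found at extreme points of lifted segments, and the coordinates are slightly rotated. It follows that a lifted polygon with the fewest edges has convex image, which gives injectivity. In Section~\ref{sec:4} we apply this to $X-t\,\mathrm{id}$, a perturbation also used in \cite{FGR}, and get $\nu\le1$. Section~\ref{sec:5} combines this bound with a flux estimate that goes back to Olech \cite{Ol}. Section~\ref{sec:6} contains the counterexample, and can be read independently for that purpose.

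\section{Maps whose real eigenvalues decay slowly}\label{sec:3}

In this section and the next, $X$ satisfies (N) and $F=-X$. Thus the real eigenvalues of $DF$ are positive, $\det DF>0$, and $\ind(X+v,C)=\ind(F-v,C)$.

An everywhere differentiable map with invertible derivative is a local homeomorphism with differentiable local inverses \cite{RR,SR}. So $F$ is open and has local degree $+1$ everywhere. If a closed curve $C'$ surrounds a closed curve $C$, and $w\notin F(C\cup C')$, then
\begin{equation}\label{eq:count}
\#\{z\text{ between $C$ and $C'$}:F(z)=w\}=\ind(F-w,C')-\ind(F-w,C).
\end{equation}

\subsection{Secants and lifts}

\begin{lem}\label{lem:rot}
Let $c:\R/\mathbb Z\to U$ parametrize a closed curve. For small $\delta>0$, the loop $s\mapsto F(c(s+\delta))-F(c(s))$ winds once, positively, about the origin. In particular, if $F$ is injective on the curve, then its image is positively oriented.
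\end{lem}

\begin{proof}
The maps $F_\tau=(1-\tau)F+\tau\,\mathrm{id}$, $0\le\tau\le1$, have positive Jacobian. Given $(z_0,\tau_0)$, take a closed disc $B$ centered at $z_0$ on which $F_{\tau_0}$ is injective. For $(z,\tau)$ near $(z_0,\tau_0)$, the degree of $F_\tau$ on $B$ at the value $F_\tau(z)$ is $1$, so $z$ is the only preimage of this value in $B$. By compactness, $F_\tau(c(s+\delta))\ne F_\tau(c(s))$ for all $s$ and $\tau$ if $\delta$ is small. Hence our loop is homotopic, away from the origin, to $c(s+\delta)-c(s)$. Finally, the secant loop of a Jordan curve has winding number $1$ or $-1$ according to the orientation \cite{Ho}.
\end{proof}

A \emph{lift} of a set $G\subset\R^2$ is a continuous map $\psi:G\to U$ with $F\circ\psi=\mathrm{id}$. It is injective, and it is locally the restriction of a local inverse of $F$. Its derivative $(DF)^{-1}$ has no eigenvalue in $(-\infty,0]$. Two lifts of a connected set coincide if they agree at one point.

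Let $G$ be convex, $|\psi|\ge r>\sigma$, and $p\in\overline G$. If $\psi$ has a finite cluster value at $p$, then it agrees near $p$ with the corresponding local inverse of $F$. Otherwise $|\psi(w)|\to\infty$ as $w\to p$, and we call $p$ a \emph{pole}. If $G$ is bounded and there are no poles, then $\psi$ extends to a lift of a neighborhood of $\overline G$.

The following lemma is close to \cite[Lemma 4]{R13}.

\begin{lem}\label{lem:secant}
If $\psi$ is a lift of a segment $[w,w']$ with $w\ne w'$, then $\psi(w')-\psi(w)$ is not a nonpositive multiple of $w'-w$.
\end{lem}

\begin{proof}
Choose the axes so that $w'-w$ points upward. The lifted arc $c$ is simple and differentiable, and $c'$ never vanishes or points vertically downward. Suppose that $c$ ends vertically below $c(0)$. Since $c'(0)$ does not point downward, there is a first time $s_1>0$ at which $c$ is vertically below $c(0)$. The arc $c|_{[0,s_1]}$, followed by the upward segment from $c(s_1)$ to $c(0)$, is a Jordan curve. If this curve is positively oriented, its interior lies to the left of the segment. A leftmost point of the curve is then on the open arc, and $c'$ points downward there. If it is negatively oriented, the same happens at a rightmost point. Both are impossible.
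\end{proof}

\subsection{Lifting triangles}

\begin{lem}\label{lem:triangle}
Assume {\rm(L)}. Let $T$ be a closed nondegenerate triangle, and let $\psi$ be a lift of $T$ with one closed side, the base, removed. Suppose that $|\psi|\ge r>\sigma$ and that $\psi$ is bounded on the other two sides. Then $\psi$ extends to a lift of $T$.
\end{lem}

\begin{proof}
Suppose that $\psi$ has a pole $p_0$. It lies on the base and is not a vertex. The hypotheses are preserved if we conjugate $F$ by an orthogonal map or add a constant to it. So we may assume that
\[
T=\{w\in S:\langle w,e_0\rangle\le h_0\},\qquad e_\alpha=(\cos\alpha,-\sin\alpha),
\]
where $S$ is a closed sector with vertex $0$ in which $|\arg w|\le\beta<\pi/2$. For $|\alpha|<\pi/2-\beta$ put
\[
G_\alpha(h)=\{w\in S:\langle w,e_\alpha\rangle<h\}.
\]
Let $G_\alpha=G_\alpha(h_\alpha)$ be the largest of these sets that has a lift $\psi_\alpha$ with $\psi_\alpha(0)=\psi(0)$. Because of the pole, this agrees with the notation $h_0$, and $\psi_0=\psi$. We have $\psi_\alpha=\psi$ on the convex set $G_\alpha\cap G_0$. The set $G_\alpha$ omits $p_0$, and it contains each $G_\alpha(h)$ that lies in $G_0$. Therefore $h_\alpha\to h_0$ as $\alpha\to0$.

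\begin{enumerate}
\item[(a.1)] For small $|\alpha|$, the lift $\psi_\alpha$ is bounded on $G_\alpha\cap\partial S$, and it has a pole $p_\alpha$ with $\langle p_\alpha,e_\alpha\rangle=h_\alpha$.
\end{enumerate}
The first assertion holds because the lifts of the two sides of $T$ extend slightly beyond the base. For the second, fix $r'\in(\sigma,r)$. There is $\delta>0$ such that, for each $z\in C_{r'}$, the local inverse of $F$ at $z$ is defined on the disc $B(F(z),\delta)$ and has values in $D_r$. If $\psi_\alpha(w)\in C_{r'}$, it follows that $|\psi_\alpha|<r$ on $G_\alpha\cap B(w,\delta)$. But for small $|\alpha|$ this set meets $G_0$, where $|\psi|\ge r$. Hence $|\psi_\alpha|>r'$ throughout, and the maximality of $h_\alpha$ gives a pole.

\begin{enumerate}
\item[(a.2)] For small $|\alpha|$, the function $\langle\psi_\alpha,e_\alpha\rangle$ is bounded below on $G_\alpha$.
\end{enumerate}
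Take a point where it is minimal on $\overline{G_\alpha(h)}$, with $h<h_\alpha$. If this point is not on $\partial S$, then the gradient $D\psi_\alpha^{T}e_\alpha$ there is a nonpositive multiple of $e_\alpha$, contrary to (N). So (a.2) follows from (a.1).

\begin{enumerate}
\item[(a.3)] For small $\alpha>0$, the functions $\langle\psi,e_{\pm\alpha}\rangle$ are bounded below on $G_0$.
\end{enumerate}
By reflection it suffices to treat $e_\alpha$. Let $-K$ be a lower bound in (a.2), and let $q\in G_0$ satisfy $\langle\psi(q),e_\alpha\rangle<-K$. We show that $|\psi(q)|$ is bounded independently of $q$.

Put $p=p_\alpha$. Then $q\notin G_\alpha$ and $p\notin G_0$, so $\langle q,e_\alpha\rangle\ge\langle p,e_\alpha\rangle$ and $\langle q,e_0\rangle<\langle p,e_0\rangle$. Hence $\arg q<\arg p$. On the simply connected set $Q=([0,1]\times[0,1))\setminus\{(0,0)\}$ consider
\[
\Delta(s,t)=\psi_\alpha(tp)-\psi(sq).
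\]
It does not vanish, since $tp\ne sq$. Let $\Theta$ be a continuous argument of $\Delta$, and let $\vartheta(s,t)\in[\arg p,\arg q+\pi]$ be the argument of $tp-sq$. On the connected subset of $Q$ where $s=0$ or $tp\in G_0$, the segment $[sq,tp]$ lies in $G_\alpha$ or in $G_0$. By Lemma~\ref{lem:secant} we can choose $\Theta$ so that $|\Theta-\vartheta|<\pi$ on this subset. In particular,
\begin{equation}\label{eq:angles}
|\Theta(0,t)|<\pi+\beta<\tfrac{3\pi}2-\alpha,\qquad \Theta(1,0)>\arg q\ge-\beta .
\end{equation}
By the choice of $q$ we have $\langle\Delta(1,t),e_\alpha\rangle>0$ for all $t$. So there is an integer $m$ such that
\[
\Theta(1,t)-2\pi m\in\left(-\tfrac\pi2-\alpha,\tfrac\pi2-\alpha\right)\qquad(0\le t<1).
\]
As $t\to1$, the point $\psi_\alpha(tp)$ tends to infinity, while the arc $\psi([0,q])$ is compact. Hence $\Theta(1,t)-\Theta(0,t)\to0$, and \eqref{eq:angles} forces $m=0$. Thus $|\Theta(1,0)|<\pi/2-\alpha$, which gives
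\[
|\psi(0)-\psi(q)|\sin\alpha\le\langle\psi(0)-\psi(q),e_0\rangle .
\]
The right side is bounded above, by (a.2) for the direction $e_0$. This proves (a.3).

\medskip
Write $x=\langle\psi,e_0\rangle$. By (a.3), $x\to+\infty$ at $p_0$, and there are $A,x_0>0$ such that $|\psi|\le Ax$ wherever $x\ge x_0$. Take $\phi$ and $r_0$ from (L), with $M=\max_T|w|$, and assume $x_0\ge r_0$. Since $\int^\infty\phi=\infty$, there is a $C^1$ function $\Phi$ such that
\[
\Phi'=0\text{ on }(-\infty,x_0],\qquad 0\le\Phi'(\xi)<\phi(A\xi)\text{ for }\xi>x_0,\qquad\Phi(+\infty)=+\infty .
\]
The function $\Phi(x(w))-\langle w,e_0\rangle$ is bounded on $G_0\cap\partial S$ and unbounded above on $G_0$. So, for some $h<h_0$, its maximum on $\overline{G_0(h)}$ is attained at a point $w\notin\partial S$. There $\Phi'(x)\,D\psi^{T}e_0=\kappa e_0$ with $\kappa\ge1$. Hence $x>x_0$, and at $z=\psi(w)$ the matrix $DF(z)$ has the real eigenvalue
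\[
\Phi'(x)/\kappa<\phi(Ax)\le\phi(|z|).
\]
This contradicts (L).
\end{proof}

\subsection{Convex polygons and embeddings}

A \emph{polygon} is a closed curve made of finitely many lifts of segments, its \emph{edges}. There are polygons outside every disc $\overline D_r$ with $r>\sigma$. Indeed, replace short arcs of $C_{r+1}$ by lifts of the chords of their images. The resulting loop lies in a finite graph and winds around $\overline D_r$, so some simple cycle of the graph surrounds $\overline D_r$.

\begin{lem}\label{lem:polygon}
Assume {\rm(L)}. Outside every disc there is a polygon that $F$ maps homeomorphically onto the positively oriented boundary of a convex set.
\end{lem}

\begin{proof}
Among the polygons outside $\overline D_r$, let $C$ have the fewest edges. At each vertex, the loop $F(C)$ turns by a nonzero angle in $(-\pi,\pi)$. By Lemma~\ref{lem:rot} these angles add up to $2\pi$. If all of them are positive, then $F(C)$ is a convex polygon traversed once, and we are done.

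Suppose that $F(C)$ turns to the right at a vertex $z_0$, with neighbors $z_1,z_2$. Let $T$ be the triangle with vertices $F(z_0),F(z_1),F(z_2)$. For $0<s\le1$, let $T_s$ be its image under the homothety of ratio $s$ centered at $F(z_0)$. For small $s$, the triangle $T_s$ has a lift $\psi$ that sends the two sides through $F(z_0)$ into the edges at $z_0$, and the rest of $T_s$ into the open exterior of $C$. Let $s^*\le1$ be the supremum of such $s$. By Lemma~\ref{lem:triangle}, $\psi$ extends to $T_{s^*}$. Let $\Lambda$ be the lift of its open base.

If $\Lambda\cap C=\emptyset$, then $s^*=1$, since otherwise $s$ could be increased. In this case $\Lambda$ joins $z_1$ to $z_2$ through the exterior of $C$.

If $\Lambda$ meets $C$, then it contains a vertex. Indeed, an edge cannot cross $\Lambda$, so otherwise some edge would contain $\overline\Lambda$. As $C$ is simple, this would force $s^*=1$ and $C=\psi(\partial T)$, and the disc $\psi(T)\subset U$ would contain $\overline D_\sigma$. Join $z_0$ to a vertex on $\Lambda$ by lifting a segment of $T_{s^*}$.

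In both cases we get a new edge that joins two vertices through the exterior of $C$. With one of the two arcs of $C$ between these vertices, it forms a polygon outside $\overline D_r$. The other arc has at least two edges, because distinct lifts of a segment have no common endpoint. So the new polygon has fewer edges than $C$, a contradiction.
\end{proof}

\begin{lem}\label{lem:extend}
If $F$ is injective near infinity, then it coincides near infinity with an orientation preserving topological embedding $\widetilde F:\R^2\to\R^2$.
\end{lem}

\begin{proof}
Let $F$ be injective on $\{|z|\ge r\}$. By Lemma~\ref{lem:rot}, $\ind(F-w,C_r)=1$ for $w$ inside the Jordan curve $F(C_r)$. Such a $w$ has no preimage outside $C_r$. Otherwise, by \eqref{eq:count}, the Jordan curves $F(C_R)$ would wind at least twice about $w$ for large $R$. By the Schoenflies theorem, $F|_{C_r}$ extends to a homeomorphism from $\overline D_r$ onto the closed disc bounded by $F(C_r)$. This gives a continuous injection of $\R^2$, which is an embedding by invariance of domain.
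\end{proof}

\begin{prop}\label{prop:embed}
If $X$ satisfies {\rm(N)} and {\rm(L)}, then it coincides near infinity with a topological embedding of $\R^2$ whose image is convex.
\end{prop}

\begin{proof}
Take nested polygons $C^1,C^2,\dots$ as in Lemma~\ref{lem:polygon}, tending to infinity. The winding numbers of $F(C^k)$ are $0$ and $1$. By \eqref{eq:count}, a point outside the null set $\bigcup_kF(C^k)$ has at most one preimage outside $C^1$. Since $F$ is open, it is injective outside $C^1$. For large $k$, the embedding of Lemma~\ref{lem:extend} sends the inside of $C^k$ onto the inside of $F(C^k)$. Its image is therefore an increasing union of convex sets.
\end{proof}

\section{Maps without nonnegative eigenvalues}\label{sec:4}

We now drop (L). One consequence of Proposition~\ref{prop:embed} survives.

\begin{prop}\label{prop:index}
Assume {\rm(N)}. Then $\ind(F-w,C)\le1$ for every closed curve $C$ and every $w\notin F(C)$. Consequently, $w$ has at most $1-\ind(F-w,C)$ preimages outside $C$.
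\end{prop}

\begin{proof}
For $t>0$, the real eigenvalues of the derivative of $F^t=F+t\,\mathrm{id}$ exceed $t$. By Proposition~\ref{prop:embed}, $F^t$ is injective near infinity, so $\ind(F^t-w,C_R)\le1$ for large $R$. For small $t$, formula \eqref{eq:count} for $F^t$ gives
\[
\ind(F-w,C)=\ind(F^t-w,C)\le\ind(F^t-w,C_R)\le1 .
\]
The preimages of $w$ form a discrete set, so arbitrarily large circles avoid them. The last assertion then follows from \eqref{eq:count}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:inj}}

Item (i) is immediate from Proposition~\ref{prop:index}. By \eqref{eq:count} we also have
\begin{equation}\label{eq:mono}
\ind(X+v,C)\le\nu(v)\le1
\end{equation}
for each closed curve $C$ on which $X+v$ has no zero.

For (ii), take any polygon $C$ and put $M=\max_C|F|$. The winding numbers of the polygonal loop $F(C)$ are bounded, and they vanish for $|w|>M$. Proposition~\ref{prop:index} gives (ii) for the values not on $F(C)$. These values are dense and $F$ is open, so the bound $N$ holds for all values.

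For (iii), the first two properties are equivalent by Lemma~\ref{lem:extend}. If they hold, then for large $r$ the index $\ind(F-v,C_r)$ is $1$ if $v\in\widetilde F(D_r)$ and $0$ otherwise. So $\nu$ is the indicator function of $\widetilde F(\R^2)=-\widetilde X(\R^2)$. If they fail, there are points $z_k\ne z_k'$, both tending to infinity, with $F(z_k)=F(z_k')=w_k$. By (ii) the $w_k$ are bounded, and we may assume $w_k\to w$. Choose $r$ with $\ind(F-w,C_r)=\nu(w)$. For large $k$ we also have $\ind(F-w_k,C_r)=\nu(w)$, and $w_k$ has two preimages outside $C_r$. Proposition~\ref{prop:index} gives $\nu(w)\le-1$.

For (iv), let $\nu(v)=1$, and choose $s$ with $\ind(X+v,C_s)=1$. There is $c>0$ such that $\ind(X+v',C_s)=1$ whenever $|v'-v|<c$. For these $v'$ we have $\nu(v')=1$, and $X+v'$ has no zeros on $\{|z|\ge s\}$. This proves openness, and also the estimate
\begin{equation}\label{eq:lower}
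|X(z)+v|\ge c\qquad\text{for }|z|\ge s .
\end{equation}
Finally, if $z$ is outside $C$ and $v=-X(z)$ has norm greater than $M$, then $\ind(X+v,C)=0$ and $X+v$ vanishes outside $C$. Hence $\nu(v)=1$. \qed

\section{Dissipative vector fields}\label{sec:5}

The facts in the first lemma are known in closely related forms \cite{FGR,GPR}; we include a short proof.

\begin{lem}\label{lem:green}
Let $Y$ be a differentiable field on an open subset of $\R^2$, with $\dv Y$ locally bounded above. Then $\dv Y$ is locally integrable, Green's formula holds on compact regions with piecewise $C^1$ boundary, and positive semi-trajectories are unique.
\end{lem}

\begin{proof}
Work in an open set where $\dv Y\le K$. The flux out of each rectangle is at most $K$ times its area. Otherwise repeated subdivision, as in Goursat's lemma, would give a point with $\dv Y>K$. So $K$ minus the distributional divergence of $Y$ is a positive measure. By differentiability, its density at every point $z$ is the finite number $K-\dv Y(z)$. Hence it has no singular part, and $\dv Y$ is the distributional divergence. Green's formula follows by mollification.

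Near a zero $p$ we have $|Y(z)|\le L|z-p|$, so no solution leaves $p$. Near any other point, choose coordinates in which the first component of $Y$ is at least $c>0$. The trajectories are then graphs over the $x$-axis. Suppose that two of them meet over $x_0$ and are at vertical distance $d(x)>0$ for $x_0<x\le x_1$. Green's formula on the region between them gives $c\,d(x)\le K\int_{x_0}^xd$. By Gronwall's inequality $d=0$, a contradiction.
\end{proof}

From now on $X$ satisfies (N) and (T). By Lemma~\ref{lem:green}, $\I(X)$ exists in $[-\infty,+\infty)$. It is also the limit of the fluxes of $X+v$ across any $C^1$ closed curves that tend to infinity.

Fix $v$ with $\nu(v)=1$ and put $Y=X+v$. Choose $s>\sigma+1$ so that $|Y|\ge c>0$ on $\{|z|\ge s-1\}$, as in \eqref{eq:lower}, and so that $K=\int_{|z|>s}(\dv Y)^+$ is finite.

Since $Y$ has index one along $C_s$, there is a smooth field $Y_0$ on $\overline D_s$ that equals $-z$ near the origin, has no other zero, and satisfies $|Y_0-Y|<c$ on $\{s-1\le|z|\le s\}$. Interpolate between $Y_0$ and $Y$ on this annulus with a smooth cutoff. Then multiply by a smooth positive function, equal to $1$ on $D_s$, to make the field bounded. The resulting field $\widehat Y$ is differentiable on $\R^2$, and its divergence is locally bounded above. Its only zero is a sink at the origin, and outside $D_s$ it has the trajectories of $Y$. By uniqueness, its positive semi-trajectories $\gamma_p(t)$ depend continuously on $(p,t)$.

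We shall use the Poincar\'e--Bendixson theorem for continuous fields \cite[Chapter VII]{Ha}: if the closure of a semi-trajectory is compact and free of zeros, then it contains a periodic trajectory; and a periodic trajectory surrounds a zero.

\begin{lem}\label{lem:excursion}
For each $r\ge s$ there is $R(r)>r$ such that every arc of a trajectory of $\widehat Y$ with both ends in $\overline D_r$ is contained in $D_{R(r)}$.
\end{lem}

\begin{proof}
Let $p$ be a point of such an arc with $|p|>r+1$. Let $\gamma$ be the subarc through $p$ that has its ends on $C_{r+1}$ and otherwise lies outside $\overline D_{r+1}$. It is simple, since otherwise the trajectory would become periodic and never return to $\overline D_r$. With an arc of $C_{r+1}$, it bounds a bounded Jordan domain $W$ outside $\overline D_{r+1}$.

Rotate $Y$ by a right angle so that it points into $W$ along $\gamma$. Let $Z$ be a smooth nonvanishing field near $\overline W$ making an angle at most $\pi/3$ with the rotated field. The trajectory of $Z$ from $p$ enters $W$. It cannot stay there, by the Poincar\'e--Bendixson theorem, and it cannot leave through the open arc $\gamma$. So it reaches $C_{r+1}$, along an arc $\tau$ of length at least $|p|-r-1$.

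The normal component of $Y$ along $\tau$ has constant sign and absolute value at least $c/2$. Apply Green's formula to the component of $W\setminus\tau$ that $Y$ leaves across $\tau$. We get
\[
\frac c2\,(|p|-r-1)-\int_{C_{r+1}}|Y|\,ds\le K,
\]
which bounds $|p|$.
\end{proof}

Say that infinity is \emph{stable} for a field if for each $r$ there is $r'$ such that no positive semi-trajectory starting outside $D_{r'}$ meets $\overline D_r$.

\begin{prop}\label{prop:stable}
Suppose that $\{|z|\ge s\}$ contains no periodic trajectory of $Y$. Then, for one of the fields $\pm\widehat Y$, infinity is stable and all positive semi-trajectories that start near infinity tend to it.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:excursion}, an unbounded semi-trajectory, positive or negative, tends to infinity. With the Poincar\'e--Bendixson theorem this gives:
\begin{enumerate}
\item[(b.1)] A semi-trajectory that stays in $\{|z|\ge s\}$ tends to infinity.
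\end{enumerate}
So it suffices to prove stability. Let $E$ be the set of points $p$ with $\gamma_p(t)\to\infty$ as $t\to+\infty$.

Suppose first that $E$ is empty. By (b.1), every $\gamma_p$ visits $D_s$ at arbitrarily late times. By Lemma~\ref{lem:excursion}, those that start in $\overline D_r$ stay in $D_{R(r)}$. This says that infinity is stable for $-\widehat Y$. Assume from now on that $E\ne\emptyset$.

\begin{enumerate}
\item[(b.2)] The set $E$ is open, and $\gamma_p(t)\to\infty$ uniformly for $p$ in compact subsets of $E$.
\end{enumerate}
Let $p\in E$ and $r>\max(s,|p|)$, and choose $t_0$ with $|\gamma_p(t_0)|>R(r)$. The same inequality holds for $q$ near $p$. By Lemma~\ref{lem:excursion}, $|\gamma_q(t)|>r$ for all $t\ge t_0$. Together with (b.1), this proves (b.2).

\begin{enumerate}
\item[(b.3)] The set $E$ contains a Jordan curve $\Sigma$ that surrounds the origin.
\end{enumerate}
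The boundary $\partial E$ is nonempty, closed and positively invariant. It avoids the origin, and its positive semi-trajectories are bounded. So it contains a periodic trajectory $\Gamma$. This curve surrounds the origin. By uniqueness, the closed disc that it bounds is positively invariant, and hence disjoint from $E$.

Take a short transversal segment that meets $\Gamma$ at just one point. It contains points $q\in E$ arbitrarily near $\Gamma$. The trajectory of such a $q$ follows $\Gamma$ once around and first returns to the segment at a point $q'\ne q$. This arc and the segment $[q',q]$ form a Jordan curve $\Sigma$ that surrounds $\Gamma$. Trajectories cross $[q',q]$ in one direction only, and they cannot cross the arc. So one of the two closed regions bounded by $\Sigma$ is positively invariant. Since $q\in E$, it is the exterior one.

If some point of $\Sigma$ were not in $E$, this exterior region would contain a periodic trajectory. That trajectory would surround the origin, hence $\Gamma$, and would keep $E$ away from $\Gamma$. This contradicts $\Gamma\subset\partial E$ and proves (b.3).

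Now let $r\ge s$ with $\Sigma\subset D_r$. By (b.2), for large $t$ the loop $p\mapsto\gamma_p(t)$, $p\in\Sigma$, lies outside $D_{R(r)}$. It still winds around the origin. A trajectory that goes from far enough away to $\overline D_r$ must therefore pass through some $\gamma_p(t)$ with $p\in\Sigma$. Then $\gamma_p$ returns to $\overline D_r$, contrary to Lemma~\ref{lem:excursion}. So infinity is stable for $\widehat Y$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:dyn}}

The first assertions follow from Lemma~\ref{lem:green}. A field has index one along a $C^1$ closed curve transversal to it, so (i) follows from \eqref{eq:mono}.

Let $\nu(v)=1$. If every neighborhood of infinity contains a periodic trajectory of $Y$, then these are closed curves with zero flux, and $\I(X)=0$. This cannot happen if $X$ is Hurwitz, because the flux then decreases strictly from a closed curve to one that surrounds it.

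Otherwise we enlarge $s$ and apply Proposition~\ref{prop:stable}. The inversion $\zeta=z/|z|^2$ carries the bounded field $\pm\widehat Y$ given there to a continuous field of size $O(|\zeta|^2)$, for which the origin is asymptotically stable. We use Kurzweil's theorem \cite{Ku} (see also \cite[Chapter 2]{BR}), which does not require uniqueness of solutions. It states that an asymptotically stable zero of a continuous field has a neighborhood with a $C^\infty$ function $V$ that vanishes at the zero, and elsewhere is positive and has negative derivative along the field.

The small level sets of $V$ are regular, and they contain Jordan curves that surround the origin and shrink to it. Inverting back, we obtain smooth closed curves tending to infinity, across which $\pm Y$ points outward. For the sign $+$, infinity is an attractor; the fluxes of $Y$ across these curves are positive, so $\I(X)\ge0$. For the sign $-$, infinity is a repellor; the fluxes are negative, so $\I(X)\le0$, with strict inequality if $X$ is Hurwitz. This proves (ii). \qed

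\section{Hurwitz vector fields}\label{sec:6}

We construct the counterexample in polar coordinates $(r,\theta)$, with the frame $e=(\cos\theta,\sin\theta)$, $e^\perp=(-\sin\theta,\cos\theta)$. Put
\[
b(\theta)=10\sin3\theta+\sin6\theta,\qquad b_v(\theta)=b(\theta)-\langle v,e^\perp\rangle\quad(v\in\R^2).
\]

\begin{lem}\label{lem:b}
There is $\delta>0$ such that, for every $v\in\R^2$, the function $b_v$ has a zero with $b_v'>\delta$ and a zero with $b_v'\le0$.
\end{lem}

\begin{proof}
The trigonometric polynomial $b_v$ is nonzero and has mean zero, so it changes sign in both directions. This gives the second zero. Let $\theta_0$ be a zero where $b_v$ passes from negative to positive. Either $b_v'(\theta_0)>0$, or $b_v'(\theta_0)=b_v''(\theta_0)=0$. In the latter case, since
\[
b_v+b_v''=b+b''=-10\,(8+7\cos3\theta)\sin3\theta,
\]
we have $\sin3\theta_0=0$. The term $\langle v,e^\perp\rangle$ changes sign when $\theta$ increases by $\pi$. Therefore
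\[
b_v(\theta_0)+b_v(\theta_0+\pi)=2\sin6\theta_0=0,\qquad b_v'(\theta_0)+b_v'(\theta_0+\pi)=12\cos6\theta_0=12 .
\]
So $\theta_0+\pi$ is a zero with derivative $12$.

Hence the open sets $O_\delta=\{v:b_v\text{ has a zero with }b_v'>\delta\}$, $\delta>0$, cover the plane. They increase as $\delta$ decreases. For large $|v|$, the function $b_v/|v|$ is $C^1$-close to a sinusoid of amplitude one, so $v\in O_1$. By compactness, $O_\delta=\R^2$ for some $\delta>0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Condition \eqref{eq:decay} with $\int^\infty\phi=\infty$ implies (N) and (L). So (i) follows from Proposition~\ref{prop:embed}, Theorem~\ref{thm:inj}(iii) and Corollary~\ref{cor:H}.

To prove (ii), let $\phi$ be integrable. Choose a smooth integrable function $\phi_1\ge\phi$ on $(1,\infty)$, for instance by mollifying $\phi$ with values taken from the left. Put $\epsilon(r)=\int_r^\infty\phi_1$. If $\phi(r)=(1+r)^{-2}$, take $\epsilon(r)=1/r$. Since $\phi$ is monotone and integrable, $r\phi(r)\to0$. So we can choose $\sigma>1$ such that $\epsilon(r)<\delta/2$ and $r\phi(r)<\delta/2$ for $r>\sigma$, with $\delta$ as in Lemma~\ref{lem:b}. Define
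\begin{equation}\label{eq:example}
X=\big(b'(\theta)-\delta+\epsilon(r)\big)\,e-b(\theta)\,e^\perp .
\end{equation}

\begin{enumerate}
\item[(c.1)] The field $X$ is Hurwitz and satisfies \eqref{eq:decay}.
\end{enumerate}
In the frame $(e,e^\perp)$ its derivative is
\[
DX=\begin{pmatrix}\epsilon'(r)&(b+b'')/r\\[2pt]0&(\epsilon(r)-\delta)/r\end{pmatrix},
\]
and both diagonal entries are at most $-\phi(r)$.

\begin{enumerate}
\item[(c.2)] For no $v$ is infinity an attractor or a repellor for $X+v$.
\end{enumerate}
Since $b_v'=b'+\langle v,e\rangle$, the equation $\dot z=X(z)+v$ reads
\[
\dot r=b_v'(\theta)-\delta+\epsilon(r),\qquad r\dot\theta=-b_v(\theta).
\]
Each zero of $b_v$ gives an invariant ray. By Lemma~\ref{lem:b}, on one such ray $\dot r\le-\delta/2$, and on another $\dot r$ is bounded below by a positive constant. Every point of the first ray moves to $C_\sigma$ in positive time, and every point of the second does so in negative time. This proves (c.2).

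\begin{enumerate}
\item[(c.3)] For every $r>\sigma$ we have $\ind(X,C_r)=-2$.
\end{enumerate}
The zeros of $b=(10+2\cos3\theta)\sin3\theta$ are the points $j\pi/3$. There $b'=36$ for even $j$ and $b'=-24$ for odd $j$. In particular $\delta<36$. So the loop $\theta\mapsto(b'-\delta+\epsilon,-b)$ avoids the origin and crosses the positive horizontal axis exactly three times, always clockwise. The frame makes one positive turn, so the index is $1-3$.

A Jordan curve does not have winding number $-2$ about any point. Hence $X$ is not injective on $C_r$, and the proof is complete. \qed

\begin{rmk}
The field \eqref{eq:example} is bounded, as Corollary~\ref{cor:H} requires. Injectivity, on the other hand, can fail for unbounded Hurwitz fields too. Let $\chi:\R\to[0,1]$ be smooth, supported in $(-1,1)$, and equal to $1$ only at $0$. Put $u(x,y)=(1-\chi(y))x-\chi(y)e^{-x}$. On $\{|z|>2\}$ define
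\[
F(x,y)=\begin{cases}(u(x,y),\,y)&\text{if }x>1,\ |y|<1,\\ (x,\,u(y,x))&\text{if }y>1,\ |x|<1,\\ (x,y)&\text{otherwise.}\end{cases}
\]
The matrices $DF$ are triangular with positive diagonal, so $X=-F$ is Hurwitz. For small $t>0$ the equation $u(x,t)=t$ has a solution $x_t$, and $x_t\to\infty$ as $t\to0$. Then $F(x_t,t)=(t,t)=F(t,x_t)$.
\end{rmk}

\begin{rmk}
The proof in \cite{R13} rests on its Proposition 2(i). This states that, for a Hurwitz field $(f,g)$, the foliation by level curves of $f$ has no unbounded half-Reeb component. But $(f,g)=(y^2-e^x,-y)$ is Hurwitz, and $\{x\le0,\ y^2\le e^x\}$ is such a component. The flux across an arc of $\{f=0\}$ is $\pm\int g\,dx$. So the outgoing and returning parts of a leaf contribute with opposite signs, whereas \cite{R13} estimates them with the same sign.
\end{rmk}

\begin{rmk}
The field \eqref{eq:example} has flux $2\pi r(\epsilon(r)-\delta)$ across $C_r$, so $\I(X)=-\infty$. We have not decided whether the conclusions of Theorem~\ref{thm:old} can fail for a Hurwitz field with finite $\I(X)$.
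\end{rmk}

\begin{thebibliography}{99}
\bibitem{AGG} B. Alarc\'on, V. Gu\'{\i}\~nez, C. Gutierrez, Hopf bifurcation at infinity for planar vector fields, Discrete Contin. Dyn. Syst. 17 (2007) 247--258.
\bibitem{BR} A. Bacciotti, L. Rosier, Liapunov Functions and Stability in Control Theory, 2nd ed., Springer, 2005.
\bibitem{FGR} A. Fernandes, C. Gutierrez, R. Rabanal, Global asymptotic stability for differentiable vector fields of $\R^2$, J. Differential Equations 206 (2004) 470--482.
\bibitem{Fe} R. Fe{\ss}ler, A proof of the two-dimensional Markus--Yamabe stability conjecture and a generalization, Ann. Polon. Math. 62 (1995) 45--74.
\bibitem{Gl} A.A. Glutsyuk, Asymptotic stability of linearizations of a planar vector field with a singular point implies global stability, Funct. Anal. Appl. 29 (1995) 238--247.
\bibitem{Gu} C. Gutierrez, A solution to the bidimensional global asymptotic stability conjecture, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 12 (1995) 627--671.
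\bibitem{GN} C. Gutierrez, Nguyen Van Chau, A remark on an eigenvalue condition for the global injectivity of differentiable maps of $\R^2$, Discrete Contin. Dyn. Syst. 17 (2007) 397--402.
\bibitem{GPR} C. Gutierrez, B. Pires, R. Rabanal, Asymptotic stability at infinity for differentiable vector fields of the plane, J. Differential Equations 231 (2006) 165--181.
\bibitem{GR} C. Gutierrez, R. Rabanal, Injectivity of differentiable maps $\R^2\to\R^2$ at infinity, Bull. Braz. Math. Soc. 37 (2006) 217--239.
\bibitem{GS} C. Gutierrez, A. Sarmiento, Injectivity of $C^1$ maps $\R^2\to\R^2$ at infinity and planar vector fields, Ast\'erisque 287 (2003) 89--102.
\bibitem{GT} C. Gutierrez, M.A. Teixeira, Asymptotic stability at infinity of planar vector fields, Bol. Soc. Brasil. Mat. 26 (1995) 57--66.
\bibitem{Ha} P. Hartman, Ordinary Differential Equations, 2nd ed., SIAM, 2002.
\bibitem{Ho} H. Hopf, \"Uber die Drehung der Tangenten und Sehnen ebener Kurven, Compositio Math. 2 (1935) 50--62.
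\bibitem{Ku} J. Kurzweil, On the inversion of Lyapunov's second theorem on stability of motion, Amer. Math. Soc. Transl. Ser. 2, 24 (1963) 19--77.
\bibitem{Liu} W. Liu, Global injectivity of differentiable maps via W-condition in $\R^2$, arXiv:1906.10648.
\bibitem{Ol} C. Olech, On the global stability of an autonomous system on the plane, Contributions to Differential Equations 1 (1963) 389--400.
\bibitem{R05} R. Rabanal, An eigenvalue condition for the injectivity and asymptotic stability at infinity, Qual. Theory Dyn. Syst. 6 (2005) 233--250; Erratum, 7 (2009) 367--368.
\bibitem{R13} R. Rabanal, Asymptotic stability at infinity for bidimensional Hurwitz vector fields, J. Differential Equations 255 (2013) 1050--1066; arXiv:0704.1418, whose numbering we follow.
\bibitem{RR} S. R\u adulescu, M. R\u adulescu, Local inversion theorems without assuming continuous differentiability, J. Math. Anal. Appl. 138 (1989) 581--590.
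\bibitem{SR} J. Saint Raymond, Local inversion for differentiable functions and the Darboux property, Mathematika 49 (2002) 141--158.
\end{thebibliography}

\end{document}
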